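\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{MAIN THEOREM}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{PTC}{Prime Tuples Conjecture}
\newtheorem*{ERone}{First Erd\H{o}s--Richards Conjecture}
\newtheorem*{ERtwo}{Second Erd\H{o}s--Richards Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{The Second Hardy--Littlewood Conjecture for Almost All $x$, and Two Conjectures of Erd\H{o}s and Richards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s and Richards conjectured that almost all integers $x$ satisfy $\pi(x+y)\le\pi(x)+\pi(y)$ simultaneously for all $y$ between $2$ and $x$. We prove this. The number of exceptions up to $X$ is $O(X/\log^{\kappa}X)$, where $\kappa\ge270$ is the size of the smallest admissible set which is denser than the primes. Under the Prime Tuples Conjecture this is the true order of magnitude. Erd\H{o}s and Richards also conjectured that for some $C$ the inequality always holds when $y\gg(\log x)^C$. We obtain this for every $C>1$, apart from $O(X^{1-c})$ values of $x\le X$, where $c=c(C)>0$.
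\end{abstract}

\section{Introduction}

The second Hardy--Littlewood conjecture, which goes back to \cite{HL1923}, states that
\begin{equation}\label{HL}
\pi(x+y)\le\pi(x)+\pi(y)
\end{equation}
for all integers $x,y\ge2$. By symmetry we may, and always will, suppose that $2\le y\le x$. The large sieve comes within a factor $2$ of it.

\begin{oldtheorem}[Montgomery, Vaughan \cite{MV1973}]\label{th:A}
$\pi(x+y)\le\pi(x)+2\pi(y)$.
\end{oldtheorem}

Nevertheless \eqref{HL} is expected to fail occasionally. A set $\HH$ of $k$ positive integers is called admissible if, for each prime $p$, the number $v_p(\HH)$ of classes it occupies modulo $p$ is less than $p$. Let $\pi_\HH(X)$ count the positive integers $x\le X$ for which all elements of $x+\HH$ are prime.

\begin{PTC}[\cite{HL1923}]
For every admissible $\HH$ of size $k$,
\begin{equation}\label{PTC}
\pi_\HH(X)=\bigl(\mathfrak S(\HH)+o(1)\bigr)\frac X{\log^kX},
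\end{equation}
where $\mathfrak S(\HH)=\prod_p(1-v_p(\HH)/p)(1-1/p)^{-k}>0$.
\end{PTC}

\begin{oldtheorem}[Hensley, Richards \cite{HenR1974}]\label{th:B}
For every large $y$ the interval $[1,y]$ contains an admissible set with more than $\pi(y)$ elements.
\end{oldtheorem}

So the two conjectures are incompatible, and the natural question is how often \eqref{HL} can fail. In this work we show unconditionally that, up to a small error, the values of $x$ at which it fails come from a finite list of prime tuples.

\section{Background of the problems. Statement of the results}

\subsection{The density of the exceptional integers}

\begin{definition}
An integer $x$ is \emph{exceptional} if \eqref{HL} fails for some $y$ with $2\le y\le x$. The number of exceptional $x\le X$ is denoted by $E(X)$.
\end{definition}

Erd\H{o}s and Richards showed that the non-exceptional integers have positive lower density, and they proposed the following statement. (For this and for their second conjecture we follow the account in \cite{Blo}; see also \cite{ER1977}, \cite{Erd1985}.)

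\begin{ERone}
$E(X)=o(X)$.
\end{ERone}

\begin{definition}
An admissible set $\HH$ of positive integers is \emph{overfull} if $\max\HH\ge2$ and $|\HH|>\pi(\max\HH)$. Let $\kappa$ be the least size of an overfull set, and let $\mathcal F$ be the family of overfull sets of size $\kappa$.
\end{definition}

The number $\kappa$ exists by Theorem~\ref{th:B}. The family $\mathcal F$ is finite, since its members lie below the $\kappa$th prime $p_\kappa$. Gordon and Rodemich \cite{GR1998} verified that no overfull set lies in $[1,1731]$, and Clark and Jarvis \cite{CJ2001} found one with $657$ elements. As $\pi(1732)=269$, we have
\begin{equation}
270\le\kappa\le657.
\end{equation}
These computations are not used in our proofs.

\begin{theorem}\label{th:1}
The First Erd\H{o}s--Richards Conjecture is true. More precisely,
\begin{equation}\label{main1}
E(X)=\sum_{\HH\in\mathcal F}\pi_\HH(X)+O\left(\frac X{\log^{\kappa+1}X}\right)\ll\frac X{\log^\kappa X}.
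\end{equation}
\end{theorem}

Under \eqref{PTC} it follows that $E(X)$ is asymptotic to $\bigl(\sum_{\HH\in\mathcal F}\mathfrak S(\HH)\bigr)X/\log^\kappa X$. Thus the order of the bound in \eqref{main1} cannot be lowered without disproving the Prime Tuples Conjecture.

Segal \cite{Seg1962} reformulated \eqref{HL} as an inequality between primes. Theorem~\ref{th:1} is strong enough to treat this form too.

\begin{corollary}
For all but $O(N/\log^{\kappa-1}N)$ integers $n\le N$ we have
\begin{equation}\label{segal}
p_{n+m-1}\ge p_n+p_m-1\quad\text{for all }\ 2\le m\le n.
\end{equation}
\end{corollary}

\subsection{Intervals longer than a power of $\log x$}

The counterexamples predicted by Theorem~\ref{th:B} have $y$ very small compared with $x$.

\begin{ERtwo}
There is a constant $C$ such that \eqref{HL} holds whenever $x$ is large and $(\log x)^C\le y\le x$.
\end{ERtwo}

The known ranges which are valid for every large $x$ are far from this. They include
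\begin{align}
y&\ge\varepsilon x&&\text{(Udrescu \cite{Udr1975})},\\
y&\ge5x/(7\log x\log\log x)&&\text{(Dusart \cite{Dus2002})},\\
y&\ge x^{7/12+\varepsilon}&&\text{(a consequence of Huxley \cite{Hux1972})}.
\end{align}
We do not prove the second conjecture in full. We show that it holds for every $C>1$ outside a set which is smaller by a power of $X$.

\begin{theorem}\label{th:2}
For every $C>1$ there is a $c>0$ such that all but $O_C(X^{1-c})$ integers $x\le X$ satisfy \eqref{HL} for all $y$ with $(\log x)^C\le y\le x$.
\end{theorem}

\subsection{The number of exceptional pairs}

Let $E^*(X)$ be the number of pairs $2\le y\le x\le X$ which violate \eqref{HL}.

\begin{oldtheorem}[Chahal, Elma, Fellini, Vatwani, Vo \cite{CEFVV2026}]
For some $c>0$,
\[
E^*(X)\ll X^2\exp\bigl(-c(\log X)^{3/5}(\log\log X)^{-1/5}\bigr).
\]
Under the Riemann Hypothesis, $E^*(X)\ll X^{3/2}\log^2X$.
\end{oldtheorem}

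The classical zero-density argument which we use for long intervals improves both bounds without any hypothesis.

\begin{theorem}\label{th:3}
$E^*(X)\ll X^{4/3}(\log X)^{O(1)}$.
\end{theorem}

\section{Preparations. Primes in very short intervals}

From now on $X$ is large, $L=\log X$, and $x\sim X$ means that $x$ is an integer in $(X,2X]$. We put
\[
\Delta(x,y)=\pi(x+y)-\pi(x).
\]
The central step is to show that in short intervals the factor $2$ of Theorem~\ref{th:A} can be replaced by any positive number, with very few exceptions.

\begin{maintheorem}
Let $\eta,\varepsilon\in(0,1)$. There are $c>0$ and $y_0$, depending only on $\eta$ and $\varepsilon$, such that for all integers $y$ with $y_0\le y\le X^c$
\begin{equation}\label{MT}
\#\Bigl\{x\sim X:\ \Delta(x,y)\ge\frac{\eta y}{\log y}\Bigr\}\le X\exp\bigl(-c\min(y^{1-\varepsilon},L)\bigr).
\end{equation}
\end{maintheorem}

Upper tail estimates for intervals of logarithmic length were given by Gallagher \cite{Gal1976} and Kuperberg \cite{Kup2022}. Moments of sifted sets in short intervals were estimated by Montgomery and Vaughan \cite{MV1986}. A moment of fixed order saves only a power of $y$, whereas \eqref{MT} saves a power of $X$ as soon as $y^{1-\varepsilon}\ge L$.

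To achieve this we cut the interval into many blocks and sieve in two stages. Small primes give a bound for each block which holds for every $x$. Primes above $2y^2$ then gain a large constant factor, and they act almost independently on the different blocks.

We say that a function $F$ on $\mathbb Z$ has \emph{mass} at most $M$ if it is a finite linear combination of indicator functions of residue classes, with coefficients whose absolute values add up to at most $M$. Two residue classes intersect in a residue class or not at all. Hence bounds for the mass multiply when functions are multiplied. If $\E F$ denotes the mean of $F$ over a period, then
\begin{equation}\label{mass}
\Bigl|\sum_{x\sim X}F(x)-X\,\E F\Bigr|\le M.
\end{equation}

\begin{lemma}\label{lem:1}
For $R\ge2$ there are real numbers $\lambda_d$, supported on squarefree $d\le R$, with $\lambda_1=1$, $|\lambda_d|\le1$ and
\[
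0\le\sum_{d,e}\frac{\lambda_d\lambda_e}{[d,e]}\le\frac1{\log R}.
\]
The function $\nu_R(n)=\bigl(\sum_{d\mid n}\lambda_d\bigr)^2$ has mass at most $R^2$, takes values in $[0,R^2]$, and equals $1$ at primes exceeding $R$. Its sum over at most $H$ consecutive integers does not exceed $H/\log R+R^2$.
\end{lemma}

\begin{proof}
The $\lambda_d$ are Selberg's weights \cite[Chapter 3]{HalR1974}, for which the quadratic form equals $\bigl(\sum_{d\le R}\mu^2(d)/\varphi(d)\bigr)^{-1}$. The statements on $\nu_R$ follow on expanding the square.
\end{proof}

The next lemma uses the familiar device of writing a multinomial distribution as a conditioned product distribution.

\begin{lemma}\label{lem:2}
Let $\mathcal Q$ be a finite set of primes exceeding $2y^2$, and put
\[
\omega_h(x)=\#\{p\in\mathcal Q:\ p\mid x+h\}\qquad(1\le h\le y).
\]
Let $\xi_{p,h}$ $(p\in\mathcal Q,\ 1\le h\le y)$ be independent random variables, equal to $1$ with probability $q_p=1/(p-y+1)$ and to $0$ otherwise. Put $\omega_h^*=\sum_p\xi_{p,h}$. Then for every nonnegative function $\Phi$
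\begin{equation}
\E\,\Phi(\omega_1,\dots,\omega_y)\le2\,\E\,\Phi(\omega_1^*,\dots,\omega_y^*).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the event that for each $p$ at most one of $\xi_{p,1},\dots,\xi_{p,y}$ equals $1$. Its complement has probability at most
\[
\frac{y^2}2\sum_{p>2y^2}\frac1{(p-y+1)^2}\le\frac{y^2}{2(2y^2-y+1)}\le\frac12.
\]
Conditionally on $\mathcal A$, the vectors $(\xi_{p,h})_{h\le y}$ belonging to different primes remain independent. Since $q_p/(1-q_p)=1/(p-y)$, each of the $y$ unit vectors has conditional probability $1/p$, and the zero vector has conditional probability $1-y/p$. By the Chinese Remainder Theorem this is exactly the joint distribution of the indicators of $p\mid x+h$, when $x$ is uniform modulo $\prod_{p\in\mathcal Q}p$. The lemma follows because $\Phi\ge0$ and $\mathcal A$ has probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
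We take $y$ large in terms of $\eta$ and $\varepsilon$, and put
\[
C_1=32/\varepsilon,\qquad R=y^{\varepsilon/8}.
\]
Let $\mathcal Q$ consist of the primes in $(2y^2,y^B]$. By Mertens' theorem we can fix $B=B(\eta,\varepsilon)\ge3$ so that
\begin{equation}
s:=\sum_{p\in\mathcal Q}q_p\ge\sum_{p\in\mathcal Q}\frac1p\ge\frac{4C_1}\eta.
\end{equation}
For the second stage we use Tur\'an's weight and its independent model,
\[
b_h(x)=\bigl(1-\omega_h(x)/s\bigr)^2,\qquad b_h^*=\bigl(1-\omega_h^*/s\bigr)^2.
\]
The variable $\omega_h^*$ has mean $s$, variance at most $s$, and fourth central moment at most $3s^2+s$. Therefore
\begin{equation}\label{bmom}
\delta:=\E b_h^*\le\frac1s\le\frac\eta{4C_1},\qquad\operatorname{Var}b_h^*\le\frac{3s^2+s}{s^4}\le1.
\end{equation}

Suppose that $y^{4B+4}\le X$, and let
\begin{equation}\label{K}
K=\left\lfloor\min\Bigl(y^{1-\varepsilon},\frac L{(4B+4)\log y}\Bigr)\right\rfloor\ge1,\qquad m=\frac y{K\log y}\ge\frac{y^\varepsilon}{\log y}.
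\end{equation}
Divide $\{1,\dots,y\}$ into $K$ blocks $J_1,\dots,J_K$ of consecutive integers, each of length at most $H=\lceil y/K\rceil$. As $y^\varepsilon\le H\le2y/K$, Lemma~\ref{lem:1} gives for every $x$ and $i$
\begin{equation}\label{block}
\sum_{h\in J_i}\nu_R(x+h)\le\frac{2H}{\log R}\le C_1m.
\end{equation}
If $x\sim X$ and $x+h$ is prime, then $x+h>y^B$, and so $\nu_R(x+h)=b_h(x)=1$. In particular $x+J_i$ contains at most $C_1m$ primes.

Call $J_i$ \emph{rich} for $x$ if $x+J_i$ contains at least $\eta m/2$ primes. If $x$ is counted in \eqref{MT}, the translated blocks contain at least $\eta Km$ primes in total. Those which are not rich contribute at most $\eta Km/2$. Hence at least
\begin{equation}
k=\left\lceil\frac{\eta K}{2C_1}\right\rceil
\end{equation}
blocks are rich for $x$. Define
\[
Z_i(x)=\sum_{h\in J_i}\nu_R(x+h)\bigl(b_h(x)-\delta\bigr).
\]
Both weights are nonnegative, so \eqref{bmom} and \eqref{block} show for $x\sim X$ that
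\begin{equation}\label{rich}
Z_i(x)\ge\frac{\eta m}2-\delta C_1m\ge\frac{\eta m}4\quad\text{if $J_i$ is rich for $x$}.
\end{equation}

Fix a set $I$ of $k$ indices and let $F_I=\prod_{i\in I}Z_i^2$. To estimate $\E F_I$, fix the class of $x$ modulo $\prod_{p\le R}p$. This determines the numbers $a_h=\nu_R(x+h)$ and leaves $x$ uniform modulo $\prod_{p\in\mathcal Q}p$. By Lemma~\ref{lem:2} we may replace $b_h$ by $b_h^*$ at the cost of a factor $2$. The variables $b_h^*-\delta$ are independent with mean zero, and the blocks are disjoint. So the mean of $F_I$ on the fixed class is at most
\[
2\prod_{i\in I}\sum_{h\in J_i}a_h^2\operatorname{Var}b_h^*\le2(R^2C_1m)^k,
\]
by \eqref{bmom}, \eqref{block} and $a_h\le R^2$. The same bound therefore holds for $\E F_I$.

Each $Z_i$ has mass at most $yR^2\bigl((1+y^B/s)^2+1\bigr)\le y^{2B+2}$. Since $k\le K$, it follows from \eqref{K} that $F_I$ has mass at most $y^{(4B+4)K}\le X$. Thus \eqref{mass} yields
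\begin{equation}\label{FI}
\sum_{x\sim X}F_I(x)\le3X(R^2C_1m)^k.
\end{equation}
There are at most $2^K$ sets $I$. By \eqref{rich} and \eqref{FI}, the left side of \eqref{MT} is at most
\begin{equation}
3X\,2^K\left(\frac{16C_1R^2}{\eta^2m}\right)^k\le X\,6^Ky^{-\varepsilon k/2}\le Xy^{-c'K},\qquad c'=\frac{\varepsilon\eta}{8C_1}.
\end{equation}
Finally $K\log y\ge\min(y^{1-\varepsilon},L)/(8B+8)$. The theorem follows with $c=c'/(8B+8)$, for which $y\le X^c$ also implies our assumption $y^{4B+4}\le X$.
\end{proof}

\section{Intervals whose length is a power of $X$}

Up to about $X^{1/5}$ a variance estimate for Selberg's weights is sufficient. The calculation is of the kind used by Friedlander \cite{Fri1982}.

\begin{lemma}\label{lem:3}
For integers $y$ with $2\le y\le2X^{1/5}$ we have
\begin{equation}
\#\Bigl\{x\sim X:\ \Delta(x,y)\ge\frac{9y}{10\log y}\Bigr\}\ll\Bigl(\frac Xy+X^{24/25}\Bigr)L^{17}.
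\end{equation}
\end{lemma}

\begin{proof}
Take $R=y^{6/5}$ and write $\nu_R(n)=\sum_{d\mid n}\theta_d$. Here $d$ runs over squarefree numbers composed of primes $p\le R$, and $|\theta_d|\le\prod_{p\mid d}3$. Put
\[
r_d(x)=\#\{1\le h\le y:\ d\mid x+h\}-\frac yd,\qquad U(x)=\sum_d\theta_dr_d(x).
\]
For $x\sim X$, Lemma~\ref{lem:1} gives
\[
\Delta(x,y)\le\sum_{h\le y}\nu_R(x+h)\le\frac{5y}{6\log y}+U(x).
\]
So every $x$ which we have to count satisfies $U(x)\ge y/(15\log y)$.

Let $d,e$ be squarefree and $g=(d,e)$. Given $x$ modulo $g$, the functions $r_d$ and $r_e$ are independent, with means $(g/d)r_g(x)$ and $(g/e)r_g(x)$. Moreover $\E r_g^2=f(1-f)\le y/g$, where $f$ is the fractional part of $y/g$. Hence
\[
0\le\E\,r_dr_e=\frac{g^2}{de}\,\E r_g^2\le\frac y{[d,e]},
\]
and consequently $\E U^2\le y\prod_{p\le R}(1+15/p)\ll yL^{15}$. The mass of $U$ is at most $2yR^2$, so by \eqref{mass}
\[
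\sum_{x\sim X}U(x)^2\ll XyL^{15}+y^2R^4.
\]
Since $R^4\ll X^{24/25}$, the lemma follows.
\end{proof}

For longer intervals we use the zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ in the critical strip. The method is classical. For the power saving compare \cite{BP2000} and \cite{GT2025a}, and for the exponent $4/3$ compare Heath-Brown \cite{HB1978}. We give the details because we need a relative error smaller than $1/\log x$, for all $y$ at once.

Let $N(\sigma,T)$ count the zeros with $\beta\ge\sigma$ and $|\gamma|\le T$. With an absolute constant $C_2\ge2$ we have for $T\ge2$
\begin{align}
N(\sigma,T)&\ll T^{A(\sigma)(1-\sigma)}(\log T)^{C_2}&&(0\le\sigma\le1),\label{hux}\\
N(\sigma,T)&\ll T^{C_2(1-\sigma)^{3/2}}(\log T)^{C_2}&&(1/2\le\sigma\le1),\label{mon}
\end{align}
where
\[
1/A(\sigma)=\max\bigl(5/12,\ \sigma-1/3\bigr).
\]
The first estimate combines the theorems of Ingham and Huxley (\cite{Hux1972}, \cite[Chapter 11]{Ivi1985}); it is trivial for $\sigma\le1/2$. The second is in \cite[Chapter 12]{Mon1971}. We also use the following consequence of the Vinogradov--Korobov zero-free region \cite[Chapter 6]{Ivi1985}: for large $X$, every zero with $|\gamma|\le X$ has $\beta<1-L^{-3/4}$.

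\begin{lemma}\label{lem:4}
For $X^{1/5}\le Y\le2X$ let $V(Y)$ be the number of $x\sim X$ for which \eqref{HL} fails for some $y\le x$ with $Y\le y<2Y$. Then, with an absolute constant $c_0>0$,
\begin{equation}\label{V}
V(Y)\ll X^{1-c_0}\qquad\text{and}\qquad YV(Y)\ll X^{4/3}L^{O(1)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\lfloor Y/L^2\rfloor$. Let $\mathcal B$ be the set of integers $n\in(X,4X]$ with
\[
\psi(n+h)-\psi(n)>h(1+L^{-2}).
\]
Let $x\sim X$, $Y\le y<2Y$ and $y\le x$. If none of the points $x+jh$ with $0\le j<y/h$ belongs to $\mathcal B$, then
\[
\Delta(x,y)\le\frac{\psi(x+y)-\psi(x)}{\log x}\le\frac{(y+h)(1+L^{-2})}{\log y}\le\frac y{\log y}\Bigl(1+\frac3{L^2}\Bigr).
\]
This is less than $\pi(y)$, because $\pi(y)\ge y/\log y+y/(2\log^2y)$ for large $y$. Thus
\begin{equation}\label{VB}
V(Y)\ll L^2|\mathcal B|.
\end{equation}

Set $T=XL^5/h$, so that $2\le T\le X^{0.81}$. The explicit formula \cite[Chapter 17]{Dav2000} gives for $X<n\le4X$
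\[
\psi(n+h)-\psi(n)=h-\sum_{|\gamma|\le T}\int_n^{n+h}u^{\rho-1}\,du+O(hL^{-3}).
\]
Let $J=\lceil L\rceil$. For $\sigma=0,1/J,\dots,(J-1)/J$ write
\[
G_\sigma(u)=\sum_{\substack{|\gamma|\le T\\ \sigma\le\beta<\sigma+1/J}}u^{\rho-1},\qquad S_\sigma(n)=\int_n^{n+h}G_\sigma(u)\,du.
\]
If $n\in\mathcal B$, then $|S_\sigma(n)|\ge h/(3L^3)$ for some $\sigma$. Since $S_\sigma(n)\ll hX^{\sigma-1}N(\sigma,T)$, this $\sigma$ satisfies
\begin{equation}\label{large}
N(\sigma,T)\ge X^{1-\sigma}L^{-4}.
\end{equation}
We call $\sigma$ \emph{relevant} if \eqref{large} holds. By Cauchy's inequality,
\begin{align*}
\sum_{X<n\le4X}|S_\sigma(n)|^2&\le h^2\int_X^{5X}|G_\sigma(u)|^2\,du\\
&\ll h^2X^{2\sigma-1}\sum_{\rho,\rho'}\frac1{1+|\gamma-\gamma'|}\ll h^2X^{2\sigma-1}N(\sigma,T)L^2.
\end{align*}
Here $\rho,\rho'$ run over the zeros in $G_\sigma$, and we used that an interval of length $1$ contains $O(L)$ of their ordinates. Therefore $\mathcal B$ is empty if no $\sigma$ is relevant, and otherwise
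\begin{equation}\label{B}
|\mathcal B|\ll L^9\max_{\sigma\text{ relevant}}X^{2\sigma-1}N(\sigma,T).
\end{equation}

We claim that every relevant $\sigma$ satisfies
\begin{equation}\label{away}
1-\sigma>C_2^{-2}.
\end{equation}
Otherwise \eqref{mon} gives $N(\sigma,T)\ll X^{0.81(1-\sigma)}L^{C_2}$, and then \eqref{large} forces $1-\sigma\ll(\log L)/L$. The zero-free region now gives $N(\sigma,T)=0$, contrary to \eqref{large}.

As $A(\sigma)\le12/5$ and $T\le X^{0.81}$, we get from \eqref{hux}
\[
X^{2\sigma-1}N(\sigma,T)\ll X^{1-(1-\sigma)/20}L^{C_2}.
\]
Together with \eqref{VB}, \eqref{B} and \eqref{away}, this proves the first bound in \eqref{V}.

For the second bound, note that $Y\ll XL^7/T$. So it suffices to show for relevant $\sigma$ that
\begin{equation}\label{goal}
X^{2\sigma}N(\sigma,T)/T\ll X^{4/3}L^{O(1)}.
\end{equation}
If $\sigma\le2/3$, this follows from $N(\sigma,T)\ll TL$. If $\sigma>2/3$, write $A=A(\sigma)$ and observe that $A(1-\sigma)<1$. By \eqref{hux}, \eqref{large} and \eqref{away} we have $T\gg X^{1/A}L^{-O(1)}$. Hence the left side of \eqref{goal} is
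\[
\ll X^{2\sigma}T^{A(1-\sigma)-1}L^{C_2}\ll X^{1+\sigma-1/A}L^{O(1)}.
\]
Since $1/A\ge\sigma-1/3$, we obtain \eqref{goal}.
\end{proof}

\section{Intervals longer than a power of $\log x$. Exceptional pairs}

We first combine the three ranges of $y$.

\begin{proposition}
For $\varepsilon\in(0,1)$ there are $c_1>0$ and $y_1$ with the following property. If $Y\ge y_1$, then the number of $x\sim X$ for which \eqref{HL} fails for some $y\in[Y,x]$ is
\begin{equation}\label{prop}
\ll_\varepsilon XL\exp(-c_1Y^{1-\varepsilon})+X^{1-c_1}.
\end{equation}
\end{proposition}

\begin{proof}
The values $y\ge X^{1/5}$ lie in $O(L)$ dyadic ranges. By Lemma~\ref{lem:4} they account for $O(X^{1-c_0}L)$ integers $x$.

Suppose next that \eqref{HL} fails with $Y\le y<X^{1/5}$. If $y_1$ is large, the interval $[y,1.1y]$ contains an integer $z$ of the form $\lfloor1.05^j\rfloor$, and
\[
\Delta(x,z)\ge\Delta(x,y)>\pi(y)\ge\frac y{\log y}\ge\frac{9z}{10\log z}.
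\]
There are $O(L)$ such integers $z$ in $[Y,2X^{1/5}]$. Let $c$ be the constant of the Main Theorem for $\eta=9/10$ and the given $\varepsilon$. By that theorem, each $z\le X^c$ accounts for at most $X\exp(-cY^{1-\varepsilon})+X^{1-c}$ integers $x$. By Lemma~\ref{lem:3}, each $z>X^c$ accounts for $O\bigl((X^{1-c}+X^{24/25})L^{17}\bigr)$ of them. Thus \eqref{prop} holds for any positive $c_1<\min(c,c_0,1/25)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
For $x\sim X$ we have $(\log x)^C\ge L^C$. Apply the Proposition with $Y=L^C$ and $\varepsilon=1-1/C$. Then $Y^{1-\varepsilon}=L$, and \eqref{prop} is $O_C(X^{1-c_1/2})$. Summation over dyadic ranges of $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
There are $O(X^{6/5})$ pairs with $x\sim X$ and $y<X^{1/5}$. In each of the remaining $O(L)$ dyadic ranges $Y\le y<2Y$ there are $O(YV(Y))$ pairs which violate \eqref{HL}. We apply the second bound in \eqref{V} and sum over dyadic ranges of $x$.
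\end{proof}

\section{The density of the exceptional integers}

It remains to reduce the problem to bounded $y$. Gafni and Tao \cite{GT2025b} used a similar plan for a different question of Erd\H{o}s: concentration estimates dispose of the long intervals, and prime tuples give the main term.

\begin{lemma}\label{lem:5}
Let $k$ be fixed and $2\le z\le L$. For every set $\HH\subset[1,z]$ of $k$ integers,
\begin{equation}
\pi_\HH(2X)\ll_k\frac{X(\log z)^k}{L^k}.
\end{equation}
\end{lemma}

\begin{proof}
If $\HH$ is not admissible, every $x$ counted is less than $k$. If it is admissible, Selberg's sieve \cite[Theorem 5.7]{HalR1974} gives $\pi_\HH(2X)\ll_k\mathfrak S(\HH)X/L^k$. The factors of $\mathfrak S(\HH)$ with $p>z$ are at most $1$. Hence $\mathfrak S(\HH)\le\prod_{p\le z}(1-1/p)^{-k}\ll_k(\log z)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Put $k=2\kappa+3$ and $Y_0=p_k$. We discard three sets of integers $x\sim X$, each of size $O(X/L^{\kappa+1})$.

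(i) \emph{Those for which \eqref{HL} fails with some $y\ge\sqrt L$.} By the Proposition with $\varepsilon=1/2$, their number is $\ll XL\exp(-c_1L^{1/4})+X^{1-c_1}$.

(ii) \emph{Those for which \eqref{HL} fails with some $y\in[Y_0,\sqrt L)$.} For these $x$ the interval $(x,x+\sqrt L]$ contains at least $k$ primes. There are at most $L^{k/2}$ choices for the positions of $k$ of them. By Lemma~\ref{lem:5} the number of such $x$ is
\[
\ll L^{k/2}\,\frac{X(\log L)^k}{L^k}=\frac{X(\log L)^k}{L^{\kappa+3/2}}.
\]

(iii) \emph{Those for which $(x,x+Y_0]$ contains more than $\kappa$ primes.} Here we apply Lemma~\ref{lem:5} to the finitely many subsets of $[1,Y_0]$ of size $\kappa+1$.

Let $x\sim X$ be one of the remaining integers. If $x+\HH$ consists of primes for some $\HH\in\mathcal F$, then \eqref{HL} fails for $y=\max\HH$, so $x$ is exceptional. By (iii) this happens for at most one $\HH\in\mathcal F$, because all members of $\mathcal F$ lie in $[1,Y_0]$.

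Conversely, suppose that \eqref{HL} fails for $x$ and some $y\in[2,x]$. Then $y<Y_0$ by (i) and (ii). Let
\[
\HH=\{1\le h\le y:\ x+h\text{ is prime}\}.
\]
This set misses the class $-x$ modulo every prime $p\le y$, since $p\le x$. It has too few elements to cover all classes modulo a larger prime. So it is admissible. Also $|\HH|>\pi(y)\ge1$, which shows that $\max\HH\ge2$ and that $\HH$ is overfull. Thus $|\HH|\ge\kappa$, and by (iii) we conclude that $\HH\in\mathcal F$.

Since $\mathcal F$ is finite, we have proved
\begin{equation}
E(2X)-E(X)=\sum_{\HH\in\mathcal F}\bigl(\pi_\HH(2X)-\pi_\HH(X)\bigr)+O\left(\frac X{L^{\kappa+1}}\right).
\end{equation}
Dyadic summation gives the equality in \eqref{main1}, and Lemma~\ref{lem:5} gives the upper bound.
\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that \eqref{segal} fails for $n$ and $m$. Put $x=p_n-1$ and $y=p_m-1$. Then $2\le y\le x$ and $p_{n+m-1}\le x+y$, so
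\[
\pi(x+y)\ge n+m-1>\pi(x)+\pi(y).
\]
Hence $p_n-1$ is exceptional. The number of such $n\le N$ is at most $E(p_N)\ll N/\log^{\kappa-1}N$.
\end{proof}

\section{What remains open?}

Our results do not decide whether \eqref{HL} ever fails, since no lower bound is known for the sum in \eqref{main1}. The Second Erd\H{o}s--Richards Conjecture also remains open in its original form, which permits no large exceptional $x$. The proof of the Main Theorem saves a power of $y$ for each rich block, but \eqref{mass} lets us treat only $O(L/\log y)$ blocks at once. This limits the total saving to a small power of $X$.

\end{document}
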